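# A short construction of moduli spaces of multi-Gieseker semistable quiver sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Maslovarić and Seppänen that multi-Gieseker semistable quiver sheaves, if bounded, have a quasi-projective coarse moduli space, which is projective when the quiver has no oriented cycles. A finiteness property of monomial ideals replaces the Le Potier–Simpson estimate, and a single union of lattices replaces Langton's iteration. The proof needs neither a smooth base nor a rational stability parameter.

## 1. Introduction

Moduli spaces of semistable sheaves are usually obtained from Geometric Invariant Theory. In the construction of Álvarez-Cónsul and King ([AK07]), which builds on Simpson's ([Si94]), a sheaf is encoded by the multiplication map between its sections in two large degrees. This map is a representation of a quiver, and such representations have moduli spaces by a theorem of King ([K94]). Greb, Ross and Toma ([GRT16]) adapted the method to multi-Gieseker stability, which uses several polarizations at once. Maslovarić and Seppänen ([MS17]) extended it to quiver sheaves.

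To state their result, let $X$ be a projective scheme over an algebraically closed field $k$ of characteristic zero, with ample line bundles $L_1,\dots,L_N$. Let $Q$ be a finite quiver with relations $I$. Let $\sigma=(\sigma_{ij})\in\mathbb R_{\ge0}^{Q_0\times N}$ be such that for every vertex $i$ some $\sigma_{ij}$ is nonzero. Semistability of a quiver sheaf $E$ is measured by the polynomial
$$P_E(t)=\sum_{i,j}\sigma_{ij}\,\chi(E_i\otimes L_j^t).$$

**Theorem 1** (cf. Theorem 5.2). *Suppose that the $\sigma$-semistable quiver sheaves of topological type $\tau$ satisfying $I$ form a bounded family. Then they have a quasi-projective coarse moduli space $M^\sigma$. It is projective if $kQ/(I)$ is finite-dimensional, in particular if $Q$ has no oriented cycles.*

Theorem 5.2 contains Theorems 5.4 and 6.1 and Corollary 5.5 of [MS17]. There, the construction is written for strictly positive $\sigma$, and projectivity is proved for smooth $X$ and rational $\sigma$.

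We keep the passage to quiver representations from [AK07] and [GRT16], and change its three laborious steps.

1. One needs a uniform bound on the sections of all subsheaves of semistable objects. It is normally derived from the Le Potier–Simpson estimate, by separating subsheaves of large and of small slope ([MS17, §4.1]). We use instead that any sequence of subsheaves has a subsequence with decreasing Hilbert functions. This follows from Maclagan's theorem on monomial ideals ([Ma01]), whose proof takes one paragraph and is included.

2. Langton's theorem ([La75]) is normally proved by showing that a sequence of elementary modifications terminates, with an induction over the coefficients of the Hilbert polynomial ([HL10, Theorem 2.B.1], [MS17, Appendix C]). That argument uses rationality, which Toma removed for sheaves by a further combinatorial construction ([T17]). We form one union of lattices and show that it exhausts the given family.

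3. We show that the parameter scheme maps to the space of representations by a proper monomorphism onto a closed subscheme of a saturated open set. This gives existence and projectivity together.

The proof uses no Harder–Narasimhan filtrations, tight subrepresentations, adjoint functor or field extensions, and no lemma of [MS17], [GRT16] or [AK07]. Besides standard foundations it relies on King's theorem and on Grothendieck's results about boundedness and Quot schemes, which are stated in Appendix A.

Several ideas are borrowed. The consequence of Maclagan's theorem for Hilbert functions appears in work of Aschenbrenner and Pong ([AP04]). The use of paths of bounded length imitates Simpson's treatment of $\Lambda$-modules, and the inequality in Proposition 4.4 is that of [Si94] and [AK07]. The double dual and the Quot scheme in Appendix B play the same roles as in [HL10, Theorem 2.B.1]. We have not found the arguments (1) and (2) in the literature on moduli of sheaves.

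Finally, we mention two other approaches. Moduli of quiver sheaves for a single polarization are constructed in [Sch05] and [A09]. The intrinsic methods of [AHH23] and [HFJ21] avoid the comparison with quiver stability, but they produce algebraic spaces and leave quasi-projectivity to a separate argument.

## 2. Quiver sheaves

In this section we fix notation and express stability through one additive function.

### 2.1. Basic notions

Schemes are of finite type over $k$, and points are closed points. A relation is a linear combination of paths with a common source and a common target.

A *quiver sheaf* $E$ consists of coherent sheaves $E_i$ for $i\in Q_0$ and morphisms $E_\alpha:E_i\to E_{i'}$ for the arrows $\alpha:i\to i'$. It is always required to satisfy $I$. We write $E_\gamma$ for the composite along a path $\gamma$; trivial paths act as identities. The notation $F\subset E$ refers to quiver subsheaves. Dimension, support and purity are those of $\bigoplus_iE_i$, while flatness and boundedness are meant at each vertex. A *family* over $T$ is a quiver sheaf on $X\times T$ which is flat over $T$.

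The *topological type* of $E$ is the tuple of homological Todd classes of the $E_i$ modulo algebraic equivalence. We use only that it is additive, is locally constant in families, and determines all Hilbert polynomials ([F98, §18.3]).

### 2.2. Stability conditions

Replacing all $L_j$ by a common power only rescales $t$, so we assume that they are very ample. Put $J=\{(i,j):\sigma_{ij}>0\}$. Every vertex $i$ occurs in some element of $J$. For $a=(i,j)\in J$ write $E_a(t)=E_i\otimes L_j^t$, and set
$$P_E(t)=\sum_{a\in J}\sigma_a\,\chi(E_a(t)),\qquad h_E(t)=\sum_{a\in J}\sigma_a\,h^0(E_a(t)).$$
Polynomials are ordered by their values at $t\gg0$.

**Definition 2.1.** A nonzero quiver sheaf $E$ is *semistable* if it is pure and $P_F/\operatorname{lc}(P_F)\le P_E/\operatorname{lc}(P_E)$ for all $0\ne F\subsetneq E$, where $\operatorname{lc}$ is the leading coefficient. It is *stable* if these inequalities are strict.

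Let $\mathcal S$ be the class of semistable quiver sheaves of type $\tau$, which we may assume nonempty. Let $P$ be their common polynomial and $d=\deg P$. For $\dim F\le d$ define
$$r(F)=\lim_{t\to\infty}\frac{P_F(t)}{P(t)},\qquad \theta(F)=P_F-r(F)P .$$
Both functions are additive, and $\deg\theta(F)<d$. On quiver sheaves of type $\tau$ we have $r=1$ and $\theta=0$. We have $r(F)=0$ exactly when $\dim F<d$, and then $\theta(F)>0$ unless $F=0$. Since $r(F)$ is a combination of the multiplicities of the $F_i$ with fixed positive coefficients, *$r$ takes only finitely many values below any given bound.*

We call $E$ *$p$-regular* if $E_i$ is $p$-regular with respect to $L_j$ for all $(i,j)\in J$. For $n\ge p$ the sheaves $E_a(n)$ are then globally generated without higher cohomology, and $H^0(E_a(n))\otimes H^0(L_j)\to H^0(E_a(n+1))$ is onto. A bounded family has finitely many Hilbert polynomials and is $p$-regular for large $p$ ([HL10, Lemmas 1.7.2 and 1.7.6]).

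### 2.3. Properties of stability

Call a quiver sheaf of dimension at most $d$ *nonnegative* if $\theta(G)\ge0$ for all its quotients $G$.

**Lemma 2.2.**

1. *Quotients and extensions of nonnegative quiver sheaves are nonnegative.*
2. *If $\dim E\le d$ and $\theta(F)\le0$ for all $F\subset E$, then $E$ is zero or pure of dimension $d$.*
3. *A quiver sheaf of type $\tau$ is semistable if and only if it is nonnegative.*
4. *If $F\subset E\in\mathcal S$ and $\theta(F)=0$, then $F$ and $E/F$ are nonnegative, and every extension of one by the other lies in $\mathcal S$.*

*Proof.* A quotient of an extension is an extension of quotients, which gives (1). The maximal subsheaves of dimension less than $d$ of the $E_i$ form a quiver subsheaf, which has $\theta>0$ unless it is zero. This gives (2). If $\theta(E)=0$, then $E$ is nonnegative exactly when $\theta\le0$ on its quiver subsheaves. Together with (1) and (2), this gives (3) and (4). ∎

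A *Jordan–Hölder filtration* of $E\in\mathcal S$ is a maximal chain of quiver subsheaves with $\theta=0$. It is finite, because $r$ increases strictly along it. The direct sum $\operatorname{gr}E$ of its factors lies in $\mathcal S$ by Lemma 2.2. Two members of $\mathcal S$ are *S-equivalent* if these sums are isomorphic.

**Lemma 2.3.** *In a family of type $\tau$, the points with semistable fibre are those of an open subscheme.*

*Proof.* We follow [HL10, Proposition 2.3.1]. If $d=0$, all fibres are semistable, so let $d\ge1$. A fibre fails to be semistable exactly when it has a quotient $G$ with $\theta(G)<0$. Dividing by the maximal quiver subsheaf of dimension less than $d$ can only lower $\theta$, so we may take $G$ pure of dimension $d$.

Let $c_a(G)$ be the coefficient of $t^{d-1}$ in $\chi(G_a(t))$. Each $c_a(G)$ is bounded below by Theorem A.2(2). The sum $\sum_a\sigma_ac_a(G)$ is bounded above, because $\theta(G)<0$ and $0\le r(G)\le1$. So each $c_a(G)$ is bounded above, and these $G$ form a bounded family by Theorem A.2(2). The locus to be removed is therefore the union of the images of finitely many projective Quot schemes (§A.3). ∎

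## 3. The embedding functor

Throughout Sections 3–5 we assume that $\mathcal S$ is bounded. We now attach to its members representations of a bipartite quiver without relations.

### 3.1. The quiver and the functor

Choose $p$ such that all $E\in\mathcal S$ are $p$-regular. Choose an upper bound $\ell\ge1$ for $\dim\operatorname{End}_{\mathcal O_X}(\bigoplus_iE_i)$ on $\mathcal S$, and call a path *short* if its length is at most $\ell$. The span of the $E_\gamma$ with $\gamma$ of length at most $s$ grows strictly with $s$ until it becomes constant. Hence, for $E\in\mathcal S$, every $E_\gamma$ is a linear combination of those for short paths.

Let $n\ge p$. For $E\in\mathcal S$ and a tuple $V'$ of subspaces $V'_a\subset H^0(E_a(n))$, consider the evaluation maps
$$\bigoplus_{a=(i,j)\in J}\ \bigoplus_{\gamma:\,i\to i'\text{ short}}V'_a\otimes L_j^{-n}\longrightarrow E_{i'} .\tag{3.1}$$
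By the choice of $\ell$, their images form a quiver subsheaf $\langle V'\rangle\subset E$. For fixed $n$ only finitely many sources occur up to isomorphism, so the kernels and images are bounded by Theorem A.2(1). The same applies to the maps
$$H^0(E_a(n))\otimes L_j^{-n}\longrightarrow E_i,\qquad a=(i,j)\in J.\tag{3.2}$$
Thus all $m\gg n$ satisfy the following conditions, which we assume from now on.

- **(C1)** The bundles $L_j^{-n}\otimes L_{j'}^m$ are globally generated.
- **(C2)** The kernels and images of all maps (3.1) and (3.2) are $m$-regular with respect to each of $L_1,\dots,L_N$.

For $a=(i,j)$ and $b=(i',j')$ in $J$ put $H_{ab}=H^0(L_j^{-n}\otimes L_{j'}^m)$.

**Definition 3.1.** The quiver $K$ has vertices $v_a,w_a$ for $a\in J$. It has one arrow $v_a\to w_b$ for each pair $(\gamma,u)$, where $\gamma:i\to i'$ is a short path and $u$ belongs to a fixed basis of $H_{ab}$. The representation $\Phi(E)$ of $K$ has the spaces $H^0(E_a(n))$ at $v_a$ and $H^0(E_a(m))$ at $w_a$, and $(\gamma,u)$ acts by $v\mapsto u\cdot E_\gamma(v)$.

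The functor $\Phi$ is left exact, and $K$ has no oriented cycles.

### 3.2. Families

Fix vector spaces $V_a$ and $W_a$ of dimensions $\chi(E_a(n))$ and $\chi(E_a(m))$, where $E\in\mathcal S$. Let $\mathrm{Rep}$ be the affine space of representations of $K$ on them, with the action of $\Gamma=\prod_a\mathrm{GL}(V_a)\times\mathrm{GL}(W_a)$. In any representation, write
$$\mu_a:V_a\otimes H_{aa}\to W_a$$
for the map given by the trivial path. For $\Phi(E)$ with $E\in\mathcal S$ it is onto, by regularity.

If $E$ is a family over $T$ with fibres in $\mathcal S$, the direct images of $E_a(n)$ and $E_a(m)$ on $T$ are locally free and commute with base change. A *frame* of $E$ identifies them with $V_a\otimes\mathcal O_T$ and $W_a\otimes\mathcal O_T$.

**Proposition 3.2.** *Framed families with fibres in $\mathcal S$ are represented by a quasi-projective scheme $Y$, and $\Phi$ defines a $\Gamma$-equivariant monomorphism $f:Y\to\mathrm{Rep}$.*

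*Proof.* For each vertex $i$ choose one $a=(i,j)\in J$. In the Quot scheme of $V_a\otimes L_j^{-n}$ take the open subscheme of $p$-regular quotients $E_i$ of type $\tau_i$ for which $V_a\to H^0(E_a(n))$ is bijective. Over the product of these schemes, the choices of the maps $E_\alpha$ form a relatively affine scheme, and $I$ cuts out a closed subscheme (§A.3). Restrict to the semistable locus (Lemma 2.3) and pass to the frame bundle of the remaining direct images. The result is $Y$.

Suppose that two framed families $E,E'$ over an affine scheme $T$ give the same representation, and let $a=(i,j)\in J$. The kernel of $V_a\otimes L_j^{-n}\to E_i$ on $X\times T$ is flat over $T$, and its fibres are $m$-regular by (C2). Its twist by $L_j^m$ is therefore generated by its global sections, and these form the kernel of $\mu_a$. The same holds for $E'$. So there is an isomorphism $\varphi_a:E_i\to E'_i$ respecting the frame $V_a$. It also respects $W_a$, since $\mu_a$ is onto.

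Let $b=(i',j')\in J$ and let $\gamma:i\to i'$ be short. As the representations agree, $\varphi_bE_\gamma-E'_\gamma\varphi_a$ kills the sections $uv$ with $u\in H_{ab}$ and $v\in V_a$. These generate $E_i\otimes L_{j'}^m$ by (C1), so $\varphi_bE_\gamma=E'_\gamma\varphi_a$. For trivial paths this says that $\varphi_a$ depends only on $i$. For arrows it says that we have an isomorphism $E\cong E'$ of framed families. ∎

## 4. Stability under embedding

The next step is to show that $\Phi$ preserves semistability and S-equivalence. The main point is to find one $n$ which works for all quiver subsheaves.

### 4.1. A bound for sections

**Lemma 4.1** (Maclagan). *Every sequence of monomial ideals in $k[x_0,\dots,x_s]$ has a subsequence $\mathfrak a_1\supseteq\mathfrak a_2\supseteq\cdots$.*

*Proof.* We use the minimal bad sequence argument of Nash-Williams ([NW63]). Every monomial ideal is a finite intersection of *components* $(x_0^{e_0},\dots,x_s^{e_s})$, where $1\le e_l\le\infty$ and $x^\infty=0$. The lemma holds for components, since each exponent can be made nondecreasing.

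Call a sequence *bad* if $\mathfrak a_\lambda\not\supseteq\mathfrak a_\nu$ for all $\lambda<\nu$. By Ramsey's theorem it suffices to exclude bad sequences. If one exists, construct one term by term, taking $\mathfrak a_\nu$ with as few components as possible such that $\mathfrak a_1,\dots,\mathfrak a_\nu$ begins a bad sequence. No term is the unit ideal, so $\mathfrak a_\nu=\mathfrak c_\nu\cap\mathfrak b_\nu$, where $\mathfrak c_\nu$ is a component and $\mathfrak b_\nu$ has fewer components than $\mathfrak a_\nu$. Choose $\nu_1<\nu_2<\cdots$ with $\mathfrak c_{\nu_1}\supseteq\mathfrak c_{\nu_2}\supseteq\cdots$. The sequence
$$\mathfrak a_1,\dots,\mathfrak a_{\nu_1-1},\mathfrak b_{\nu_1},\mathfrak b_{\nu_2},\dots$$
is bad: if a term contained a later one, the same would hold for the corresponding $\mathfrak a_\nu$. This contradicts the choice of $\mathfrak a_{\nu_1}$. ∎

**Lemma 4.2.** *Let $p$ be any integer. Let $E^1,E^2,\dots$ be $p$-regular quiver sheaves of one topological type and of dimension at most $d$, and let $F^\nu\subset E^\nu$. After passing to a subsequence, $r(F^\nu)$ is constant and*
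$$h_{F^1}(t)\ge h_{F^2}(t)\ge\cdots\qquad\text{for all integers }t\ge p.$$

*Proof.* Only finitely many values $r(F^\nu)$ occur. For the inequalities we treat each $a=(i,j)\in J$ in turn. Put $S=\operatorname{Sym}H^0(L_j)$. Regularity gives graded surjections
$$S(-p)^c\longrightarrow\bigoplus_{t\ge p}H^0(E^\nu_a(t)),$$
where $c$ and the Hilbert function of the kernel are independent of $\nu$. Consider the preimage of $\bigoplus_tH^0(F^\nu_a(t))$. It has the same Hilbert function as its initial module for a monomial order, which is a direct sum of $c$ shifted monomial ideals. Now apply Lemma 4.1 $c$ times. ∎

**Proposition 4.3.**

1. *If $\dim E\le d$, then $\theta$ attains a maximum on every nonempty set of quiver subsheaves of $E$.*
2. *For all sufficiently large $n$, every $F\subset E\in\mathcal S$ with $\theta(F)<0$ satisfies $h_F(n)<r(F)P(n)$.*

*Proof.* By Lemma 4.2, any sequence of quiver subsheaves of $E$ has a subsequence along which $\theta$ does not increase. This proves (1), without using that $\mathcal S$ is bounded.

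If (2) fails, there are $n_\nu\to\infty$ and $F^\nu\subset E^\nu\in\mathcal S$ with $\theta(F^\nu)<0$ and $h_{F^\nu}(n_\nu)\ge r(F^\nu)P(n_\nu)$. Pass to a subsequence as in Lemma 4.2. Serre vanishing for the single quiver sheaf $F^1$ gives, for large $\nu$,
$$P_{F^1}(n_\nu)=h_{F^1}(n_\nu)\ge h_{F^\nu}(n_\nu)\ge r(F^1)P(n_\nu).$$
This contradicts $\theta(F^1)<0$. ∎

### 4.2. Semistability and S-equivalence under embedding

Fix $n\ge p$ as in Proposition 4.3(2). The quiver sheaves $F=\langle V'\rangle$ of §3.1 give only finitely many pairs $(h_F(n),P_F)$, and $P_F(m)/P(m)$ tends to $r(F)$. So we can fix $m$ satisfying (C1), (C2) and

- **(C3)** $h_F(n)/P(n)<P_F(m)/P(m)$ whenever $F=\langle V'\rangle$ and $\theta(F)<0$.

For a representation $M'=(V',W')$ of $K$ put
$$\omega(M')=\frac{\sum_a\sigma_a\dim V'_a}{P(n)}-\frac{\sum_a\sigma_a\dim W'_a}{P(m)}.$$
Stability of representations refers to $\omega$, as in §A.1.

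**Proposition 4.4.** *If $E\in\mathcal S$, then $\Phi(E)$ is semistable, and $\Phi$ induces an isomorphism of ordered sets*
$$\{F\subset E:\theta(F)=0\}\ \longrightarrow\ \{M'\subset\Phi(E):\omega(M')=0\}.$$
*Moreover $\operatorname{gr}\Phi(E)\cong\Phi(\operatorname{gr}E)$, and $E$ is stable if and only if $\Phi(E)$ is.*

*Proof.* Let $F\subset E$ have $\theta(F)=0$. Then $F$ is $p$-regular, being a summand of $F\oplus E/F\in\mathcal S$. Hence $\omega(\Phi(F))=r(F)-r(F)=0$, and $F$ is recovered from $\Phi(F)$ as the quiver subsheaf generated by the $H^0(F_a(n))$.

Now let $M'=(V',W')$ be any subrepresentation of $\Phi(E)$, and put $F=\langle V'\rangle$. Clearly $V'_a\subset H^0(F_a(n))$. For $b=(i',j')\in J$, twist (3.1) by $L_{j'}^m$ and take sections. By (C2) the image is $H^0(F_b(m))$, of dimension $\chi(F_b(m))$. It lies in $W'_b$, because $M'$ is a subrepresentation. Therefore
$$\omega(M')\le\omega(\Phi(F))=\frac{h_F(n)}{P(n)}-\frac{P_F(m)}{P(m)},$$
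with equality only if $M'=\Phi(F)$, since all $\sigma_a$ are positive. The right side is negative if $\theta(F)<0$, by (C3), and zero if $\theta(F)=0$. This proves the first sentence. The second follows, because $\Phi$ is exact on sequences of $p$-regular quiver sheaves. ∎

## 5. Construction and projectivity of the moduli space

By Proposition 4.4, $f$ maps $Y$ to the semistable locus $\mathrm{Rep}^{ss}$. Let $q:\mathrm{Rep}^{ss}\to\mathcal N$ be the projective good quotient of Theorem A.1. We shall realize the moduli space as a closed subscheme of the following open set $\mathcal N'\subset\mathcal N$.

If $kQ/(I)$ is finite-dimensional, put $\mathcal N'=\mathcal N$. Otherwise let $Z\subset\mathrm{Rep}^{ss}$ be the closed invariant set where some $\mu_a$ is not onto, and put $\mathcal N'=\mathcal N\setminus q(Z)$. In both cases let $U=q^{-1}(\mathcal N')$.

Then $f(Y)\subset U$. Indeed, if $Z$ met the fibre of $q$ through $\Phi(E)$, it would contain the closed orbit in that fibre. This is the orbit of $\Phi(\operatorname{gr}E)$, whose maps $\mu_a$ are onto.

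**Proposition 5.1.** *The morphism $f:Y\to U$ is a closed immersion.*

*Proof.* A proper monomorphism is a closed immersion ([G67, 18.12.6]), so it suffices to prove that $f$ is proper. This can be tested on curves. Let $C=\operatorname{Spec}R$ be a smooth connected curve and $0\in C$ a point with ideal $(\pi)$. Given a morphism $C\to U$ and a lift $C\setminus\{0\}\to Y$, we must extend the lift to $C$.

The morphism is a representation $M$ of $K$ on the modules $V_a\otimes R$ and $W_a\otimes R$. The lift is a family $E$ over $C\setminus\{0\}$, with fibres in $\mathcal S$, together with an identification $\Phi(E)=M[1/\pi]$. Here we view $E$ as a quasi-coherent quiver sheaf on $X\times C$, and $\Phi$ takes sections over $X\times C$. A *lattice* is a coherent quiver subsheaf $A\subset E$ with $A[1/\pi]=E$. It is a family over $C$, and we call it *semistable* if $A/\pi A\in\mathcal S$. We need a semistable lattice with $\Phi(A)=M$.

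*A lattice exists.* Let $A_i\subset E_i$ be the coherent subsheaf generated by the images of $V_a\otimes L_j^{-n}$ for all $a=(i,j)\in J$. Then $A_i[1/\pi]=E_i$. If $kQ/(I)$ is finite-dimensional, the quiver subsheaf generated by the $A_i$ is coherent, and so is a lattice.

Otherwise the $A_i$ themselves form a lattice. Given an arrow $\alpha:i\to i'$, choose $b=(i',j')\in J$. By (C1), the sheaf $A_i\otimes L_{j'}^m$ is generated by the sections $uv$ with $a=(i,j)\in J$, $u\in H_{ab}$ and $v\in V_a$. The map $E_\alpha$ sends them into $W_b\otimes R$, since $M$ is a representation. As $C$ maps to $U$, the map $\mu_b$ is onto over $R$, so $W_b\otimes R$ consists of sections of $A_{i'}\otimes L_{j'}^m$. Thus $E_\alpha(A_i)\subset A_{i'}$.

*The required lattice exists.* By Theorem B.1 there is a semistable lattice $A$. After multiplying it by a power of $\pi^{-1}$, we have $M\subset\Phi(A)$. Among the semistable lattices with this property, choose one for which $\Phi(A)/M$ has minimal length.

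The image of
$$M/\pi M\longrightarrow\Phi(A)/\pi\Phi(A)=\Phi(A/\pi A)$$
is a quotient of one semistable representation and a subrepresentation of another, so it has $\omega=0$. By Proposition 4.4 it equals $\Phi(F)$ for some $F\subset A/\pi A$ with $\theta(F)=0$. Let $A'\subset A$ be the preimage of $F$. It is a lattice, and $\pi A/\pi A'\cong(A/\pi A)/F$ gives an exact sequence
$$0\to(A/\pi A)/F\to A'/\pi A'\to F\to0.$$
So $A'$ is semistable by Lemma 2.2(4). By left exactness, $\Phi(A')$ is the preimage of $\Phi(F)$ in $\Phi(A)$, which is $M+\pi\Phi(A)$. Minimality forces $M+\pi\Phi(A)=\Phi(A)$. Since $\pi$ is nilpotent on $\Phi(A)/M$, we get $M=\Phi(A)$. ∎

A *coarse moduli space* is a scheme corepresenting the functor of isomorphism classes of families.

**Theorem 5.2.** *Assume that $\mathcal S$ is bounded.*

1. *The members of $\mathcal S$ have a quasi-projective coarse moduli space $M^\sigma$, whose points are their S-equivalence classes.*
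2. *An open subscheme of $M^\sigma$ is the coarse moduli space of the stable members, and its points are their isomorphism classes.*
3. *If further relations are imposed, the resulting moduli spaces are closed subschemes of those in (1) and (2).*
4. *If $kQ/(I)$ is finite-dimensional, then $M^\sigma$ is projective.*

*Proof.* In characteristic zero, taking $\Gamma$-invariants is exact. Hence the good quotient $U\to\mathcal N'$ restricts to a good quotient of the closed invariant subscheme $Y$ onto a closed subscheme $M^\sigma\subset\mathcal N'$. This scheme is quasi-projective, and it is projective when $\mathcal N'=\mathcal N$.

Every family with fibres in $\mathcal S$ has frames Zariski locally on the base, and two frames differ by a morphism to $\Gamma$. So natural transformations from the moduli functor to a scheme correspond to $\Gamma$-invariant morphisms from $Y$ to that scheme. A good quotient is categorical, so $M^\sigma$ corepresents the functor.

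By Theorem A.1 and Proposition 4.4, two members $E,E'$ of $\mathcal S$ give the same point exactly when $\Phi(\operatorname{gr}E)\cong\Phi(\operatorname{gr}E')$. By Proposition 3.2 this means $\operatorname{gr}E\cong\operatorname{gr}E'$. This proves (1) and (4).

By Theorem A.1 and Proposition 4.4 again, the stable locus of $Y$ is the preimage of an open subscheme of $M^\sigma$. Restricting the quotient gives (2). Further relations pass to quiver subsheaves and so do not affect stability. They cut out a closed invariant subscheme of $Y$ (§A.3), and the argument above applied to this subscheme gives (3). ∎

## Appendix A. Quiver moduli and Quot schemes

We collect the results quoted in the text.

### A.1. Representations of quivers

Let $K$ be a quiver without oriented cycles and $\omega$ a real linear form on dimension vectors. A representation $M$ is *semistable* if $\omega(M)=0$ and $\omega(M')\le0$ for all $0\ne M'\subsetneq M$. It is *stable* if these inequalities are strict. Let $\operatorname{gr}M$ be the direct sum of the factors of a maximal chain of subrepresentations with $\omega=0$.

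**Theorem A.1** ([K94, §§3–4]). *For a fixed dimension vector, the semistable representations form an open set $\mathrm{Rep}^{ss}$, which has a projective good quotient $q:\mathrm{Rep}^{ss}\to\mathcal N$ by the group of base changes. The unique closed orbit in the fibre through $M$ is that of $\operatorname{gr}M$. The stable locus is the preimage of an open subset of $\mathcal N$.*

King uses integral $\omega$, with the opposite sign. The real case follows, because only the signs of $\omega$ on finitely many dimension vectors matter. Prescribing these signs gives homogeneous linear equations and strict inequalities with integer coefficients. Such a system has an integral solution if it has a real one.

### A.2. Bounded families

**Theorem A.2** ([G61, Proposition 1.2 and Lemme 2.5]; for (2) see also [HL10, Lemma 1.7.9]).

1. *The kernels and images of morphisms between members of two bounded families of sheaves on $X$ form bounded families.*
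2. *Let $L$ be very ample and $d\ge1$. Let $G$ range over the purely $d$-dimensional quotients of the members of a bounded family of sheaves of dimension at most $d$. The coefficient of $t^{d-1}$ in $\chi(G\otimes L^t)$ is bounded below, and those $G$ for which it is at most a given constant form a bounded family.*

### A.3. Quot schemes

Let $E,G$ be coherent sheaves on $X\times T$. The flat quotients of $E$ with a given Hilbert polynomial are represented by a projective $T$-scheme ([G61]). If $G$ is flat over $T$, the functor $T'\mapsto\operatorname{Hom}(E_{T'},G_{T'})$ is represented by a scheme affine over $T$. In particular, the vanishing of a morphism $E\to G$ is represented by a closed subscheme of $T$ ([N05, Theorem 5.8 and Remark 5.9]).

Consequently, if $E$ is a quiver sheaf on $X\times T$, its flat quotients $G$ with prescribed polynomials $\chi(G_a(t))$, $a\in J$, are represented by a projective $T$-scheme (cf. [MS17, Appendix B]). Indeed, in the fibre product of the Quot schemes of the $E_i$, they are cut out by the vanishing of the maps $\ker(E_i\to G_i)\to G_{i'}$ induced by the arrows $i\to i'$.

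## Appendix B. Langton's theorem

This appendix uses only Lemma 2.2, Proposition 4.3(1) and §A.3. In particular, $\mathcal S$ need not be bounded.

Let $C=\operatorname{Spec}R$ be a smooth connected curve and $0\in C$ a point with ideal $(\pi)$. Let $E$ be a family over $C\setminus\{0\}$ with fibres in $\mathcal S$, viewed as a quasi-coherent quiver sheaf on $X\times C$. All its quasi-coherent quiver subsheaves are torsion-free over $R$, hence flat. Thus $A/\pi A$ has type $\tau$ for every lattice $A\subset E$. For lattices $A\subset A'$, the quotient $A'/A$ is killed by a power of $\pi$, and we regard it as a coherent quiver sheaf on $X$. Its dimension is at most $d$.

**Theorem B.1.** *If $E$ has a lattice $A^0$, then it has a lattice $A$ with $A/\pi A\in\mathcal S$.*

*Proof.* Let $\mathcal L$ be the set of lattices $A\supset A^0$ for which $A/A^0$ is nonnegative. It contains $A^0$ and is closed under finite sums, by Lemma 2.2(1). Put
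$$B=\bigcup_{A\in\mathcal L}A,\qquad G=\pi^{-1}B/B\cong B/\pi B .$$

It suffices to show that $G=0$. In that case $\pi^{-1}A^0\subset B$, so $A^0\subset\pi A$ for some $A\in\mathcal L$. Then $A/\pi A$ is a quotient of $A/A^0$. It is therefore nonnegative, and hence semistable by Lemma 2.2(3).

The quasi-coherent quiver sheaf $G$ on $X$ is the directed union of the images of the $\pi^{-1}A/A$ with $A\in\mathcal L$. So every coherent $F\subset G$ has $\dim F\le d$ and $r(F)\le1$.

*Step 1: Every nonzero coherent $F\subset G$ has $\theta(F)<0$.* Suppose that $\theta(F)\ge0$. Replace $F$ by a nonzero quiver subsheaf with maximal $\theta$, which exists by Proposition 4.3(1). Then $F$ is nonnegative. Write $F=(D+B)/B$ with $D\subset E$ a coherent quiver subsheaf. Since $D\cap B$ is coherent, it lies in some $A\in\mathcal L$. Then
$$(D+A)/A\cong D/(D\cap B)\cong F,$$
so $D+A\in\mathcal L$ by Lemma 2.2(1). Hence $D\subset B$ and $F=0$, a contradiction.

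*Step 2: $G$ is coherent.* If $d=0$, then $\theta=0$, and Step 1 gives $G=0$. So let $d\ge1$. We show that every chain $F^1\subset F^2\subset\cdots$ of nonzero coherent quiver subsheaves of $G$ is stationary.

As $r(F^\nu)\le1$, we may assume that $r(F^\nu)$ is constant, so that the quotients $F^{\nu+1}/F^\nu$ have dimension less than $d$. Each quotient of dimension $d-1$ raises the coefficient of $t^{d-1}$ in $\theta$ by at least $\min_{a\in J}\sigma_a/(d-1)!$. This coefficient is never positive, by Step 1. After dropping finitely many terms, all $F^\nu/F^1$ therefore have dimension at most $d-2$.

By Step 1 and Lemma 2.2(2), the $F^\nu$ are pure of dimension $d$, so they all have the same support. Embed $X$ in a projective space and project linearly to $\mathbb P^d$ from a centre disjoint from this support. The projection is finite on the support. The direct images of the $\bigoplus_iF^\nu_i$ are thus torsion-free coherent sheaves, each agreeing with the first outside codimension two. They all lie in the double dual of the first, so their chain is stationary. Direct image under a finite map is exact and faithful, so the chain $F^\nu$ is stationary too.

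*Step 3: $G=0$.* By Step 2 there is an $A\in\mathcal L$ with $B=A+\pi B$, and hence $B=A+\pi^sB$ for all $s\ge1$. So $B/\pi^sB$ is a quotient of $A/\pi^sA$. It is flat over $R/(\pi^s)$, and its closed fibre is $G$.

Consider the projective $C$-scheme of quotients of $A$ with the same Hilbert polynomials as $G$. We have just found an $R/(\pi^s)$-point of it for every $s$. If its image in $C$ were finite, some nonzero element of $R$ would vanish on it and so lie in $\bigcap_s(\pi^s)=0$. Its image is therefore all of $C$. Thus a fibre of $E$ has a quotient with the same Hilbert polynomials as $G$. That fibre is semistable, so $\theta(G)\ge0$, and Step 1 gives $G=0$. ∎
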